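\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\HB}{H\text{-Bimod}}

\title{Mapping class group invariants from factorizable\\
Hopf algebras via the Higman trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Fuchs, Schweigert and Stigner showed that a finite-dimensional factorizable
ribbon Hopf algebra $H$, together with a ribbon automorphism, yields invariant
vectors in Lyubashenko's mapping class group representations for the category
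of $H$-bimodules, at every genus and for every number of holes. We give a short
elementary proof. The invariant of the one-holed torus is given by the Higman
trace map, and is therefore a sum of products of morphisms into a commutative
algebra with trivial twist. Together with a one-line computation for the
S-transformation, this reduces the theorem to the naturality of braiding and
twist. The proof works in any characteristic.
\end{abstract}

\section{Introduction}

Lyubashenko \cite{Ly1,Ly2} has shown how to obtain projective representations
of the mapping class groups of all compact oriented surfaces from a
finite-dimensional factorizable ribbon Hopf algebra $H$, semisimple or not.
These representations model the monodromy of conformal blocks in logarithmic
conformal field theory. Correlators of bulk fields must be single-valued, so
one looks for invariant vectors in the representations that combine the two
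chiral halves of the theory. These are the representations associated with the
category of $H$-bimodules.

Fuchs, Schweigert and Stigner constructed such vectors $\Cor_{g;n}$ from a
commutative Frobenius algebra $F$ in this category. They proved invariance at
genus one in \cite{FSS1}, and for every genus $g$ and number $n$ of holes in
\cite{FSS2}. The proof in \cite{FSS2} expands the Dehn twists in terms of the
monodromy matrix of $H$, which is then removed by graphical computations. It
passes through fourteen intermediate statements and uses a further identity
from \cite{FSS1}.

Later approaches establish more, in particular compatibility with sewing, and
need more machinery. Fuchs and Schweigert \cite{FS} use the Lego-Teichm\"uller
game to reduce consistency at all genera to a condition on the one-holed torus;
for the algebra $F$ they take that condition from \cite{FSS1}. Correlators for
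general modular categories have been constructed by Woike \cite{Wo} with the
modular microcosm principle, and by Hofer and Runkel \cite{HR} with a
non-semisimple three-dimensional topological field theory. The string-net
argument of Schweigert and Yang \cite{SY} assumes semisimplicity.

Here we prove the theorem of \cite{FSS2} without any of these results. We show
that the genus-one morphism $Z=\Cor_{1;1}$, which maps the coend
$K=\int^X X^\vee\otimes X$ to $F$, has two properties:
\begin{itemize}
\item[(S)] $Z$ is fixed by the S-transformation.
\item[(P)] Each component $X^\vee\otimes X\to F$ of $Z$ is a finite sum of
products, taken in $F$, of a morphism $X^\vee\to F$ with a morphism $X\to F$.
\end{itemize}
Both come from one identity in $H\otimes H$, which has a three-line proof.
Property (P) makes all computations at higher genus unnecessary. The generators
of the mapping class group are composed of S-transformations and of twists and
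braidings of legs such as $X^\vee$ and $X$. By (P) and naturality, the latter
become twists and braidings of $F$, and $F$ absorbs them.

Several ingredients are known. That the one-holed torus controls all genera is
the theme of \cite{FS}. Our identity in $H\otimes H$ is a form of
\cite[(5.18)]{FSS1} and is closely related to the inversion formula for the
quantum Fourier transform \cite{LM}; we prove it by the familiar device of
trading the monodromy matrix for the coproduct of the ribbon element. An
expression for $Z$ through the integral of $H$, and the reduction of
$\Cor_{g;n}$ to $Z$, appear in \cite[Sect.\,3]{FSS2}. The trace map is
classical \cite{Hi}; for its role in Hopf algebra theory see \cite{CW}. What we
have not found in the literature is property (P) and its use.

Section \ref{s:back} recalls the setting and Section \ref{s:inv} states the
theorem. The proof occupies Section \ref{s:id}, where (S) and (P) are
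established, and Section \ref{s:proof}, which uses only the axioms of a ribbon
category. Section \ref{s:omega} transports the result along ribbon
automorphisms. As in \cite{FSS2}, sewing is not considered.

\section{Background}\label{s:back}

We follow the conventions of \cite{FSS2}, with formulas in place of pictures.
The field $\Bbbk$ is algebraically closed, of any characteristic, and all
vector spaces are finite-dimensional.

\subsection{Factorizable Hopf algebras and their bimodules}

Let $H$ be a ribbon Hopf algebra with coproduct $\Delta(h)=h_1\otimes h_2$,
counit $\varepsilon$, antipode $s$, R-matrix $R$ and ribbon element $v$.
Suppressing summation signs, we write $Q=R_{21}R=Q'\otimes Q''$ and
$Q^{-1}=\bar Q'\otimes\bar Q''$, and we put $\bar v=v^{-1}$. The element $v$ is
central, with $s(v)=v$, $\varepsilon(v)=1$ and $\Delta(v)=(v\otimes v)Q^{-1}$.
Thus
\begin{equation}\label{Qv}
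Q=v\bar v_1\otimes v\bar v_2\,,\qquad Q^{-1}=\bar vv_1\otimes\bar vv_2\,.
\end{equation}
We assume that $H$ is \emph{factorizable}: the map $H^*\to H$,
$\varphi\mapsto\varphi(Q')Q''$, is bijective. Then $H$ is unimodular
\cite[Prop.\,3]{Ra2}, so it has a non-zero two-sided integral
$\Lambda=s(\Lambda)$. Let $\lambda\in H^*$ be a non-zero right cointegral, i.e.\
$\lambda(h_1)h_2=\lambda(h)1$. Both are unique up to scalars, and
$\lambda(\Lambda)\neq0$. Unimodularity implies $\lambda(ab)=\lambda(s^2(b)a)$
\cite[Thm.\,3]{Ra1}, and hence
\begin{equation}\label{ad}
\lambda(s(h_1)\,a\,h_2)=\varepsilon(h)\,\lambda(a)\,.
\end{equation}
As in \cite{FSS2} we normalize $\lambda$ and $\Lambda$ so that\footnote{This is
possible because $y=\lambda(Q')Q''\neq0$ is an integral, by a standard argument
in the style of \cite{Dr}. Since $Q$ commutes with $\Delta(H)$, \eqref{ad}
shows that $y$ is central. Applying $\lambda$ to the first leg of
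$(\Delta\otimes\id)(Q)=R_{32}Q_{13}R_{23}$ then gives
$1\otimes y=Q(1\otimes y)$. By factorizability this says that
$hy=\varepsilon(h)y$ for all $h$.}
\begin{equation}\label{norm}
\lambda(\Lambda)=1\,,\qquad \lambda(Q')\,Q''=\Lambda\,.
\end{equation}
We will use the textbook identities
\begin{gather}
\lambda(a_1b)\,a_2=\lambda(ab_1)\,s(b_2)\,,\label{inv}\\
\lambda(a\Lambda_1)\,s(\Lambda_2)=a\,,\label{dual}\\
h\Lambda_1\otimes s(\Lambda_2)=\Lambda_1\otimes s(\Lambda_2)h\,,\qquad
\Lambda_1h\otimes s(\Lambda_2)=\Lambda_1\otimes s^2(h)s(\Lambda_2)\,.\label{cas}
\end{gather}
For \eqref{inv}, evaluate $\lambda(a_1b_1)\,a_2b_2s(b_3)$ in two ways. The case
$b=\Lambda$ is \eqref{dual}. For \eqref{cas}, evaluate each of
$h_1\Lambda_1\otimes s(h_2\Lambda_2)h_3$ and
$\Lambda_1h_1\otimes s(\Lambda_2h_2s(h_3))$ in two ways.

The $H$-bimodules form a ribbon category $\HB$, in which $H$ acts on a tensor
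product through $\Delta$ on both sides. Below, $\Hom$ and the word `morphism'
refer to this category. The braiding and twist are
$c_{X,Y}(x\otimes y)=R^{-1}(y\otimes x)R$ and $\theta_X(x)=vx\bar v$. The
monodromy $M_{X,Y}=c_{Y,X}\circ c_{X,Y}$ and the actions on the right dual
$X^\vee=X^*$ are given by
\begin{equation}\label{mon}
M_{X,Y}(x\otimes y)=\bar Q'xQ'\otimes\bar Q''yQ'',\qquad
(h\xi h')(x)=\xi\big(s(h)\,x\,s^{-1}(h')\big)\,.
\end{equation}
We write $\ev_X\colon X^\vee\otimes X\to\Bbbk$ and
$\widetilde\ev_X\colon X\otimes{}^\vee\!X\to\Bbbk$ for the evaluations of the
right and left dual.

\subsection{The handle Hopf algebra}

The coend $K=\int^XX^\vee\otimes X$ in $\HB$ is the space $(H\otimes H)^*$,
with the dinatural family
\[
\iota_X\colon X^\vee\otimes X\to K\,,\qquad
\iota_X(\xi\otimes x)(a\otimes b)=\xi(axb)\,.
\]
Every element of $K$ has the form $\iota_X(\xi\otimes x)$: take for $X$ the
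free bimodule on one generator $x$. The actions of $H$ on $K$ are those for
which the maps $\iota_X$ are morphisms. The object $K$ is a Hopf algebra in
$\HB$. We only need its counit, given by $\varepsilon_K\circ\iota_X=\ev_X$, and
its integral $\Lambda_K=\lambda\otimes\lambda$.

Endomorphisms $T$ of $K$, $\mathcal Q_Y$ of $K\otimes Y$ and $\mathcal O$ of
$K\otimes K$ are defined by
\begin{equation}\label{TQO}
\begin{aligned}
T\circ\iota_X&=\iota_X\circ(\theta_{X^\vee}\otimes\id_X)\,,\\
\mathcal Q_Y\circ(\iota_X\otimes\id_Y)
 &=(\iota_X\otimes\id_Y)\circ(\id_{X^\vee}\otimes M_{X,Y})\,,\\
\mathcal O\circ(\iota_X\otimes\iota_Y)
 &=(\iota_X\otimes\iota_Y)\circ(\id_{X^\vee}\otimes M_{X,Y^\vee}\otimes\id_Y)\,.
\end{aligned}
\end{equation}
The action of $K$ on $Y$ is $\rho_Y=(\varepsilon_K\otimes\id_Y)\circ\mathcal Q_Y$,
and the S-transformation is the automorphism
$S=(\varepsilon_K\otimes\id_K)\circ\mathcal O\circ(\id_K\otimes\Lambda_K)$.
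Inserting \eqref{mon}, we get for $\kappa\in K$
\begin{align}
\rho_Y(\kappa\otimes y)&=\kappa(\bar Q'\otimes Q')\;\bar Q''yQ'',\label{rho}\\
(S\kappa)(a\otimes b)&=\kappa(\bar Q'\otimes Q')\;
 \lambda\big(s(\bar Q'')\,a\big)\,\lambda\big(b\,s^{-1}(Q'')\big)\,.\label{S}
\end{align}

\subsection{The action of mapping class groups}\label{s:mcg}

Let $\Map_{g:n}$ be the mapping class group of a surface of genus $g$ with $n$
holes, and label all holes by the same bimodule $A$. Lyubashenko's projective
action of $\Map_{g:n}$ on $\Hom(K^{\otimes g},A^{\otimes n})$ \cite{Ly1,Ly2},
in the form given in \cite[Prop.\,2.4]{FSS2}, is generated by the following
linear maps.
\begin{itemize}
\item[(G1)] The braidings of adjacent holes and the Dehn twists about holes act
by post-composition with $\id\otimes c_{A,A}\otimes\id$ and
$\id\otimes\theta_A\otimes\id$.

\item[(G2)] The generators $S_k,b_k,d_k$ ($1\le k\le g$) and $a_k,e_k$
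($2\le k\le g$) act by pre-composition with
$\id_{K^{\otimes(g-k)}}\otimes z\otimes\id$, where $z$ is, respectively,
\[
S\,,\quad S^{-1}\circ T\circ S\,,\quad T\,,\quad
\mathcal O\circ(T\otimes T)\,,\quad
(T\otimes\theta_{K^{\otimes(k-1)}})\circ\mathcal Q_{K^{\otimes(k-1)}}\,.
\]

\item[(G3)] For $1\le j<n$ and $1\le k\le g$, put $U=A^{\otimes(n-j)}$ and
$Y=K^{\otimes(k-1)}\otimes{}^\vee U$, and consider the duality isomorphism
\[
\beta\colon\ \Hom(K^{\otimes g},A^{\otimes j}\otimes U)\to
\Hom(K^{\otimes g}\otimes{}^\vee U,A^{\otimes j})
\]
given by $\beta(f)=(\id\otimes\widetilde\ev_U)\circ(f\otimes\id)$. The
generator $t_{j,k}$ acts by
\[
f\mapsto\beta^{-1}\Big(\beta(f)\circ\big(\id_{K^{\otimes(g-k)}}\otimes
[\mathcal Q_Y\circ(T\otimes\theta_Y)]\big)\Big)\,.
\]
\end{itemize}
A vector is \emph{invariant} if each of these maps fixes it, not merely up to a
scalar.

\section{The invariants}\label{s:inv}

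The \emph{coregular bimodule} is the dual $F=H^\vee$ of the regular bimodule.
Define
\begin{equation}\label{mu}
\mu\colon H\otimes H\to H\,,\qquad
\mu(x\otimes y)=x_1\,\lambda(s(x_2)y)=\lambda(s(x)y_1)\,y_2\,;
\end{equation}
the two expressions agree by \eqref{inv} with $a=s(x)$ and $b=y$. The product
$m_F$, unit $\eta_F$, coproduct $\Delta_F$ and counit $\varepsilon_F$ of $F$
are the duals of $\Delta$, $\varepsilon$, $\mu$ and $\Lambda$. Here
$F\otimes F$ is paired with $H\otimes H$ by
$\langle\varphi\otimes\psi,x\otimes y\rangle=\psi(x)\varphi(y)$. The following
fact from \cite{FSS1} is part of the setting of \cite{FSS2}. We include a proof
for completeness.

\begin{lemma}\label{l:F}
$F$ is a commutative and cocommutative Frobenius algebra in $\HB$, and
$\theta_F=\id_F$.
\end{lemma}

\begin{proof}
By duality it suffices to show the same for $(H,\mu,\Lambda,\Delta,\varepsilon)$.
Clearly $\Lambda$, $\Delta$ and $\varepsilon$ are morphisms. The first form of
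$\mu$ is left linear, and the second is right linear by \eqref{ad}. The two
forms also show that $\Lambda$ is a unit, that
$\Delta(\mu(x\otimes y))=x_1\otimes\mu(x_2\otimes y)=\mu(x\otimes y_1)\otimes y_2$,
and that both bracketings of the product of $x,y,w$ equal
$\lambda(s(x)y_1)\,y_2\,\lambda(s(y_3)w)$. The twist is trivial because $v$ is
central, and $c_{H,H}\circ\Delta=R^{-1}\Delta^{\rm op}R=\Delta$. Finally, the
self-duality of a Frobenius algebra exchanges product and coproduct and
preserves the braiding, so $\mu\circ c_{H,H}=\mu$.
\end{proof}

Let $m_F^{(q)}\colon F^{\otimes q}\to F$ and
$\Delta_F^{(p)}\colon F\to F^{\otimes p}$ be the iterated product and
coproduct, with $m_F^{(0)}=\eta_F$ and $\Delta_F^{(0)}=\varepsilon_F$. The
correlators of \cite[Sect.\,3]{FSS2}, written as formulas as in \cite{FFSS},
are given by $\Cor_{0;1,1}=\id_F$ and
\begin{equation}\label{cor}
\begin{aligned}
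\Cor_{1;1,1}&=m_F\circ(\rho_F\otimes\id_F)\circ(\id_K\otimes\Delta_F)\,,\\
\Cor_{g;1,1}&=\Cor_{1;1,1}\circ(\id_K\otimes\Cor_{g-1;1,1})\,,\\
\Cor_{g;p,q}&=\Delta_F^{(p)}\circ\Cor_{g;1,1}\circ
 (\id_{K^{\otimes g}}\otimes m_F^{(q)})\,,\qquad \Cor_{g;n}=\Cor_{g;n,0}\,.
\end{aligned}
\end{equation}
In characteristic zero, the following is the main theorem of \cite{FSS2}
(Theorem 3.2 there).

\begin{thm}\label{t:main}
Let $H$ be a finite-dimensional factorizable ribbon Hopf algebra. For all
$g,n\ge0$, the vector $\Cor_{g;n}\in\Hom(K^{\otimes g},F^{\otimes n})$ is
invariant under $\Map_{g:n}$.
\end{thm}

The variants with incoming holes and with a ribbon automorphism are treated in
Remark \ref{r:pq} and Theorem \ref{t:omega}.

To prepare for the proof we rewrite \eqref{cor}. For morphisms $f\colon X\to F$
and $f'\colon Y\to F$ put
\[
f*f'=m_F\circ(f\otimes f')\colon\ X\otimes Y\to F\,.
\]
This product is associative, with unit $\eta_F$. In terms of the copairing
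$\gamma=\Delta_F\circ\eta_F$, the Frobenius property gives
\begin{equation}\label{frob}
\Delta_F=(\id_F\otimes m_F)\circ(\gamma\otimes\id_F)
        =(m_F\otimes\id_F)\circ(\id_F\otimes\gamma)\,.
\end{equation}
Set
\begin{equation}\label{Z}
Z=\Cor_{1;1}=m_F\circ(\rho_F\otimes\id_F)\circ(\id_K\otimes\gamma)
\colon\ K\to F\,.
\end{equation}
The first equality in \eqref{frob} and associativity give
$\Cor_{1;1,1}=Z*\id_F$. Therefore
\begin{equation}\label{power}
\Cor_{g;p,q}=\Delta_F^{(p)}\circ\big(Z^{*g}*m_F^{(q)}\big)\,,\qquad
\Cor_{g;n}=\Delta_F^{(n)}\circ Z^{*g}.
\end{equation}

\section{Identities at genus one}\label{s:id}

Call a linear form $t$ on a bimodule $X$ a \emph{twisted trace} if
$t(hx)=t(x\,s^2(h))$ for all $h\in H$ and $x\in X$. For a morphism
$f\colon X\to F$, define a linear form on $X$ by $\hat f(x)=f(x)(1)$.

\begin{lemma}\label{l:trace}
The map $f\mapsto\hat f$ is a linear bijection from $\Hom(X,F)$ to the space of
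twisted traces on $X$. It sends $f*f'$ to $\hat f\otimes\hat f'$.
\end{lemma}

\begin{proof}
By \eqref{mon} we have $\hat f(hx)=f(x)(s(h))=\hat f(x\,s^2(h))$. So $\hat f$
is a twisted trace and determines $f$. Given a twisted trace $t$, put
$f(x)(a)=t(s^{-1}(a)x)$. Then
\[
(hf(x)h')(a)=t\big(s^{-2}(h')s^{-1}(a)hx\big)=t\big(s^{-1}(a)hxh'\big)
=f(hxh')(a)\,,
\]
so $f$ is a morphism, and $\hat f=t$. The last claim follows from
$\Delta(1)=1\otimes1$.
\end{proof}

We have $\langle\gamma,1\otimes y\rangle=\varepsilon(\mu(1\otimes y))=\lambda(y)$.
That is, evaluating the second factor of $\gamma$ at $1$ leaves the element
$\lambda\in F$. Hence \eqref{Z} and \eqref{rho} give
\begin{equation}\label{W}
\hat Z(\kappa)=\rho_F(\kappa\otimes\lambda)(1)=\kappa(W)\,,\qquad
W=\lambda\big(s(\bar Q'')\,s^{-1}(Q'')\big)\;\bar Q'\otimes Q'.
\end{equation}

\begin{lemma}\label{l:W}
$W=\Lambda_1\otimes s(\Lambda_2)$.
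\end{lemma}

\begin{proof}
From $s(v)=v$ we get $v_1\otimes s(v_2)=s^{-1}(v_2)\otimes v_1$ and
$\bar v_1\otimes s^{-1}(\bar v_2)=s(\bar v_2)\otimes\bar v_1$. Using first
\eqref{Qv}, then these two relations, and then \eqref{inv} with $a=v$, we find
\begin{align*}
(v\otimes\bar v)\,W
&=\lambda\big(s(v_2)\,s^{-1}(\bar v_2)\big)\;v_1\otimes\bar v_1\\
&=\lambda(v_1\bar v_1)\;s^{-1}(v_2)\otimes s(\bar v_2)\\
&=\lambda(v\bar v_1)\;\bar v_2\otimes s(\bar v_3)
 \;=\;\Lambda_1\otimes s(\Lambda_2)\,.
\end{align*}
The last step holds because $\lambda(v\bar v_1)\,\bar v_2=\bar v\Lambda=\Lambda$
by \eqref{Qv} and \eqref{norm}. Since $v$ is central, \eqref{cas} shows that
multiplication by $\bar v\otimes v$ fixes $\Lambda_1\otimes s(\Lambda_2)$.
\end{proof}

\begin{prop}\label{p:SP}
The morphism $Z$ has the following properties.
\begin{itemize}
\item[\rm(S)] $Z\circ S=Z$.
\item[\rm(P)] For every bimodule $X$ there are finitely many morphisms
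$f_i\colon X^\vee\to F$ and $f_i'\colon X\to F$ such that
$Z\circ\iota_X=\sum_if_i*f_i'$.
\end{itemize}
\end{prop}

\begin{proof}
(S) By Lemma \ref{l:W}, \eqref{S} and \eqref{dual},
\[
\hat Z(S\kappa)=\kappa(\bar Q'\otimes Q')\,
\lambda\big(s(\bar Q'')\Lambda_1\big)\,\lambda\big(s(\Lambda_2)s^{-1}(Q'')\big)
=\kappa(W)=\hat Z(\kappa)\,.
\]
Now apply Lemma \ref{l:trace}.

(P) By Lemma \ref{l:W} we have $\hat Z(\iota_X(\xi\otimes x))=\xi(\tau(x))$,
where
\[
\tau\colon X\to X\,,\qquad\tau(x)=\Lambda_1\,x\,s(\Lambda_2)\,,
\]
is the Higman trace map. The identities \eqref{cas} give $h\,\tau(x)=\tau(x)\,h$
and $\tau(hx)=\tau(x\,s^2(h))$. Choose a basis $(y_i)$ of the image of $\tau$
and write $\tau(x)=\sum_it_i(x)\,y_i$. Then
\[
\hat Z(\iota_X(\xi\otimes x))=\sum_i\xi(y_i)\,t_i(x)\,.
\]
By the second property of $\tau$, each $t_i$ is a twisted trace on $X$. By the
first, each form $\xi\mapsto\xi(y_i)$ is a twisted trace on $X^\vee$, because
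$(h\xi)(y_i)=\xi(s(h)y_i)=\xi(y_is(h))=(\xi\,s^2(h))(y_i)$.
Lemma \ref{l:trace} turns these twisted traces into the required morphisms.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

In this section we use nothing about $F$ and $Z$ beyond Lemma \ref{l:F},
formula \eqref{power} and the properties (S) and (P). Since $\theta_F=\id_F$
and $m_F\circ c_{F,F}=m_F$, naturality of twist and braiding gives
\begin{equation}\label{absorb}
f\circ\theta_X=f\,,\qquad (f*f')\circ M_{X,Y}=f*f'
\end{equation}
for all morphisms $f\colon X\to F$ and $f'\colon Y\to F$.

\begin{lemma}\label{l:abs}
For every morphism $f\colon Y\to F$ we have
\[
Z\circ T=Z\,,\qquad (Z*f)\circ\mathcal Q_Y=Z*f\,,\qquad
(Z*Z)\circ\mathcal O=Z*Z\,.
\]
Consequently, $(Z*f)\circ(T\otimes\theta_Y)=Z*f$ as well.
\end{lemma}

\begin{proof}
It suffices to check the three equalities after pre-composition with $\iota_X$,
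$\iota_X\otimes\id_Y$ and $\iota_X\otimes\iota_{X'}$, respectively. By (P),
write $Z\circ\iota_X=\sum_if_i*f_i'$ and $Z\circ\iota_{X'}=\sum_lr_l*r_l'$. In
view of \eqref{TQO}, the left hand sides become
\begin{gather*}
\sum_i(f_i\circ\theta_{X^\vee})*f_i'\,,\qquad
\sum_if_i*\big[(f_i'*f)\circ M_{X,Y}\big]\,,\\
\sum_{i,l}f_i*\big[(f_i'*r_l)\circ M_{X,(X')^\vee}\big]*r_l'\,.
\end{gather*}
By \eqref{absorb} the twist and the monodromies can be dropped, which leaves
the right hand sides. The last claim follows from $Z\circ T=Z$ and
\eqref{absorb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We apply the maps of Section \ref{s:mcg} to
$\Cor_{g;n}=\Delta_F^{(n)}\circ Z^{*g}$.

(G1) These maps fix $\Delta_F^{(n)}$, since $F$ is cocommutative with trivial
twist.

(G2) Each $z$ in the list is an endomorphism of some $K^{\otimes r}$, and it
suffices to show that $Z^{*r}\circ z=Z^{*r}$. This is immediate from (S) and
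Lemma \ref{l:abs}, where for $e_k$ we take $f=Z^{*(k-1)}$.

(G3) Let $U=F^{\otimes(n-j)}$. Coassociativity and the second equality in
\eqref{frob} give
\[
\Delta_F^{(n)}=\big((\Delta_F^{(j)}\circ m_F)\otimes\id_U\big)\circ
(\id_F\otimes\gamma')\,,\qquad
\gamma'=(\id_F\otimes\Delta_F^{(n-j)})\circ\gamma\,.
\]
Put $u=(\id_F\otimes\widetilde\ev_U)\circ(\gamma'\otimes\id)\colon{}^\vee U\to F$
and $f=Z^{*(k-1)}*u\colon Y\to F$. Then
\[
\beta(\Cor_{g;n})=\Delta_F^{(j)}\circ(Z^{*g}*u)
=\Delta_F^{(j)}\circ\big(Z^{*(g-k)}*(Z*f)\big)\,.
\]
By Lemma \ref{l:abs}, pre-composition with $\mathcal Q_Y\circ(T\otimes\theta_Y)$
fixes $Z*f$. Hence $t_{j,k}$ fixes $\Cor_{g;n}$.
\end{proof}

\begin{rem}\label{r:pq}
Suppose that $p$ holes are outgoing and $q$ are incoming. The subgroup of
$\Map_{g:p+q}$ that preserves this partition acts on
$\Hom(K^{\otimes g}\otimes F^{\otimes q},F^{\otimes p})$ through the duality
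isomorphism with $\Hom(K^{\otimes g},F^{\otimes p}\otimes(F^\vee)^{\otimes q})$
\cite[Rem.\,2.6]{FSS2}. The generators act naturally in the labels of the
holes, so we may identify $F^\vee$ with $F$ in such a way that the coevaluation
becomes $\gamma$. By \eqref{frob} and \eqref{power},
\[
(\Cor_{g;p,q}\otimes\id_F)\circ(\id\otimes\gamma)=\Cor_{g;p+1,q-1}
\qquad(q\ge1)\,.
\]
The duality isomorphism thus sends $\Cor_{g;p,q}$ to $\Cor_{g;p+q}$, and so
$\Cor_{g;p,q}$ is invariant too.
\end{rem}

\begin{rem}
The characteristic of $\Bbbk$ played no role. In particular the theorem holds
for the Drinfeld double of a finite group whose order is divisible by the
characteristic. This was expected in \cite{FFSS}, where it was checked for the
torus without holes.
\end{rem}

\section{Twisting by ribbon automorphisms}\label{s:omega}

Let $\omega$ be a \emph{ribbon automorphism} of $H$, that is, a Hopf algebra
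automorphism with $\omega(v)=v$ and $(\omega\otimes\omega)(R)=R$. For a
bimodule $X$, let $X^\omega$ be $X$ with its right action pulled back along
$\omega$. The functor $X\mapsto X^\omega$ is an automorphism of $\HB$. It is
the identity on linear maps and preserves tensor products, duals, braiding and
twist. Hence Lemma \ref{l:F} holds for $F^\omega$, with the same structure
maps. Define $\Cor^\omega_{g;p,q}$, $\Cor^\omega_{g;n}$ and $Z^\omega$ by
\eqref{cor} and \eqref{Z} with $F^\omega$ in place of $F$. In characteristic
zero, the statement about $\Cor^\omega_{g;n}$ below is \cite[Thm.\,6.7]{FSS2}.

\begin{thm}\label{t:omega}
For every ribbon automorphism $\omega$ and all $g,n\ge0$, the vector
$\Cor^\omega_{g;n}\in\Hom(K^{\otimes g},(F^\omega)^{\otimes n})$ is invariant
under $\Map_{g:n}$. Likewise, $\Cor^\omega_{g;p,q}$ is invariant in the sense
of Remark \ref{r:pq}.
\end{thm}

\begin{proof}
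Formula \eqref{power} holds for $F^\omega$ with the same derivation. By Section
\ref{s:proof} it therefore suffices to verify (P) and (S) for $Z^\omega$. By
definition,
\[
Z\circ\iota_X=(\ev_X\otimes m_F)\circ(\id_{X^\vee}\otimes M_{X,F}\otimes\id_F)
\circ(\id_{X^\vee\otimes X}\otimes\gamma)\,,
\]
so $Z^\omega\circ\iota_{X^\omega}=Z\circ\iota_X$ as linear maps. Applying our
functor to the morphisms $f_i$ and $f_i'$ of Proposition \ref{p:SP} thus gives
(P) for $Z^\omega$.

Next, $\iota_{X^\omega}=\Omega\circ\iota_X$, where
$(\Omega\kappa)(a\otimes b)=\kappa(a\otimes\omega(b))$. Hence
$Z^\omega=Z\circ\Omega^{-1}$, and (S) follows once we know that $\Omega$
commutes with $S$. By \eqref{S} and $(\omega\otimes\omega)(Q)=Q$, this holds
provided that $\lambda\circ\omega=\lambda$. Now $\lambda\circ\omega$ is a right
cointegral, hence a multiple of $\lambda$, and it agrees with $\lambda$ on
$\bar v$. Finally,
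\[
\lambda(\bar v)\,1=\lambda(\bar v_1)\,\bar v_2
=\bar v\,\lambda(\bar vQ')\,Q''\neq0
\]
by \eqref{Qv} and factorizability. So $\lambda\circ\omega=\lambda$.
\end{proof}

\end{document}
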